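\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator{\Gr}{Gr}

\title{A short proof of the product formula for smooth Schubert varieties in algebraic cobordism of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the formula of Hornbostel and Perrin for the product of a smooth Schubert variety and a Bott-Samelson class in the cobordism ring of a Grassmannian. The proof uses only linear algebra, the projection formula, smooth base change and homotopy invariance. It applies to every oriented cohomology theory over any field.
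\end{abstract}

\section{Introduction}

Let $\kk$ be a field and let $A^*$ be an oriented cohomology theory on smooth varieties over $\kk$, in the sense of Levine and Morel \cite{LM}. The main example is algebraic cobordism $\Omega^*$, for $\kk$ of characteristic zero. A singular Schubert variety has in general no fundamental class in such a theory, and one works instead with the classes of Bott-Samelson resolutions. The resulting Schubert calculus was set up in \cite{CPZ} and \cite{HK}.

The Schubert varieties $X_\la$ of the Grassmannian $X = \Gr(k,n)$ are indexed by the set $\P(k,n)$ of partitions inside the $k \times (n-k)$ rectangle. Each has a canonical Bott-Samelson resolution $\Xt_\la$ (see Subsection \ref{subsec:BS}). For $a \in [1,k]$ and $b \in [1,n-k]$, the rectangle $b^a$ with $a$ rows and $b$ columns gives a smooth Schubert variety $X_{b^a}$, isomorphic to $Z = \Gr(a,a+b)$. Write $\vee$ and $\vee_Z$ for complementation of partitions in the $k \times (n-k)$ and the $a \times b$ rectangle respectively. For $A^* = \Omega^*$, the following is the main theorem of Hornbostel and Perrin \cite[Theorem 1.1]{HP}.

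\begin{theorem}[Corollary \ref{coro-product}]
For every $\la \in \P(k,n)$, the following equality holds in $A^*(X)$:
$$[X_{b^a}] \cdot [\Xt_\la] =
\begin{cases}
[\Xt_{(\la^\vee)^{\vee_Z}}] & \text{if $\la \geq (b^a)^\vee$}, \\
0 & \text{otherwise}.
\end{cases}$$
\end{theorem}

The proof in \cite{HP} computes the fiber product of $\Xt_\la$ with an opposite sub-Grassmannian. A Bott-Samelson variety of $Z$ is embedded in $\Xt_\la$ by formulas on four regions of the Young diagram. The Kleiman-Bertini theorem and the irreducibility of Richardson varieties show that the image is the whole fiber product, and a second isomorphism identifies it with a translate of $\Xt_{(\la^\vee)^{\vee_Z}}$. Hudson, Matsumura and Perrin \cite[Sections 3 and 4]{HMP} later obtained related formulas for restricting Bott-Samelson classes from one complete flag variety to the next smaller one. Their stability theorem also rests on a fiber square over a closed embedding.

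\medskip

We restrict to an \emph{open} subset instead. A point of $\Xt_\la$ is an array of subspaces of $\kk^n$. Over the open set $U$ of those $V \in X$ which do not contain the first basis vector, the first column of the array is determined by $V$ and the other columns. So over $U$, the resolution is either empty or pulled back from a resolution in $\Gr(k,n-1)$ (Lemma \ref{lem-open}). It follows that restriction to $\Gr(k,n-1)$ erases a column of $\la$ and, dually, that restriction to $\Gr(k-1,n-1)$ erases a row. Iterating gives the theorem. Since we change base only along smooth morphisms, there is no transversality, reducedness or irreducibility to prove.

The vector bundle $U \to \Gr(k,n-1)$ is classical: it, or its dual version, underlies the inductive computation of the Chow groups of $X$, see \cite{Lak}. Balmer and Calm\`es \cite[Sections 5 and 6]{BC} use it to follow the classes of other resolutions of Schubert varieties in Witt groups. Over its zero section, our formula (\ref{eq-inverse}) becomes the one-column case of the embedding of \cite{HP}. The homotopy in Proposition \ref{prop-column} is the usual coordinate shift from topology.

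\medskip

Section 2 contains the proof, which uses only definitions from \cite{HP}. Section 3 illustrates it in $\Gr(2,4)$. We do not discuss the independent second part of \cite{HP}, on generalized Schubert polynomials.

\section{Restriction and product formulas}

\subsection{Notation}

Let $0<k<n$, let $X = \Gr(k,n)$, and let $E_m \subset \kk^n$ be the span of the first $m$ basis vectors. An element of $\P(k,n)$ is a sequence of integers $n-k \geq \la_1 \geq \dots \geq \la_k \geq 0$. We write $(i,j) \in \la$ if $i \in [1,k]$ and $j \in [1,\la_i]$, and $\la \geq \mu$ if $\la_i \geq \mu_i$ for all $i$. For $\la \in \P(k,n)$ and $\mu \in \P(a,a+b)$, the complements are given by
$$\la^\vee_i = n-k-\la_{k+1-i} \quad \text{and} \quad \mu^{\vee_Z}_i = b - \mu_{a+1-i}.$$
We regard $\P(a,a+b)$ as a subset of $\P(k,n)$ by appending zeros.

\subsection{Bott-Samelson resolutions and oriented cohomology}
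\label{subsec:BS}

For $\la \in \P(k,n)$, call \emph{$\la$-array} a family of subspaces $V_{i,j} \subset \kk^n$ of dimension $k+j-i$, indexed by $(i,j) \in [1,k+1] \times [1,n-k+1]$, such that
$$V_{i+1,j} \subset V_{i,j} \subset V_{i,j+1} \ \text{ whenever defined}, \qquad V_{i,j} = E_{k+j-i} \ \text{ for $(i,j) \notin \la$}.$$
The Bott-Samelson resolution is the variety $\Xt_\la$ of all $\la$-arrays, with the map $\pi_\la : \Xt_\la \to X$ given by the entry $V_{1,1}$. This is the definition of \cite[Section 2.2]{HP}. Choosing the entries in $\la$ from bottom to top and from right to left exhibits $\Xt_\la$ as an iterated $\mathbb{P}^1$-bundle, so it is smooth and projective. For Grassmannians called $Y$ or $Z$, we write $\Yt_\mu$ or $\Zt_\mu$. The operations on arrays used below apply verbatim to subbundles over any base, and therefore define morphisms.

\medskip

A projective morphism of smooth varieties $f : T \to S$ has a class $[T] = f_*(1) \in A^*(S)$. Besides the functoriality of pull-back and push-forward, we need the following special cases of the axioms \cite[Definition 1.1.2]{LM}. They hold for $\Omega^*$ in characteristic zero by \cite[Theorem 1.2.6]{LM}.
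\begin{itemize}
\item[(P)] \emph{Projection formula.} We have $[T] \cdot \alpha = f_*f^*\alpha$ for $\alpha \in A^*(S)$.
\item[(S)] \emph{Smooth base change.} If $p : U \to S$ is smooth, then $p^*[T] = [U \times_S T]$. This class is zero if the fiber product is empty.
\item[(H)] \emph{Homotopy invariance.} The pull-back $A^*(S) \to A^*(S \times \A^1)$ is bijective. Hence $h_0^* = h_1^*$ for any morphism $h : S \times \A^1 \to X$, where $h_t = h(-,t)$.
\end{itemize}

\subsection{Erasing a column or a row}

Assume $n-k \geq 2$ and set $Y = \Gr(k,n-1)$. Let $q : \kk^n \to \kk^{n-1}$ be the map forgetting the first coordinate. It has kernel $E_1$ and maps the standard flag onto the standard flag. Define
$$U = \{ V \in X \mid E_1 \not\subset V \} \quad \text{and} \quad p : U \to Y, \ V \mapsto q(V).$$
The set $U$ is open in $X$, and $p^{-1}(W)$ consists of the graphs of the linear forms on $W$. Thus $p$ is a vector bundle, with zero section $s(W) = 0 \oplus W$. If $\la_k \geq 1$, we write $\la' = (\la_1 - 1, \dots, \la_k - 1)$ for $\la$ with its first column erased.

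\begin{lemma}
\label{lem-open}
In $A^*(U)$ we have $[\Xt_\la]|_U = p^*[\Yt_{\la'}]$ if $\la_k \geq 1$, and $[\Xt_\la]|_U = 0$ if $\la_k = 0$.
\end{lemma}

\begin{proof}
If $\la_k = 0$, every $\la$-array satisfies $E_1 = V_{k,1} \subset V_{1,1}$. So $\pi_\la^{-1}(U)$ is empty, and we conclude by (S).

Assume $\la_k \geq 1$. By (S), it suffices to give an isomorphism over $U$
$$\pi_\la^{-1}(U) \simeq U \times_Y \Yt_{\la'}.$$
Take a $\la$-array with $V = V_{1,1} \in U$. The entries outside the first column contain $V_{k+1,2} = E_1$, so the spaces $W_{i,j} = q(V_{i,j+1})$ form a $\la'$-array. As $q$ is injective on $V$, the inclusion $q(V_{i,1}) \subset W_{i,1}$ is an equality for dimension reasons. In particular $p(V) = W_{1,1}$, so $(V,(W_{i,j}))$ is a point of $U \times_Y \Yt_{\la'}$, and the array is recovered from this point by
\begin{equation}
\label{eq-inverse}
V_{i,1} = (q|_V)^{-1}(W_{i,1}), \qquad V_{i,j+1} = q^{-1}(W_{i,j}).
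\end{equation}
Conversely, for any point of $U \times_Y \Yt_{\la'}$, the map $q|_V : V \to W_{1,1}$ is an isomorphism. Hence the spaces (\ref{eq-inverse}) have the required dimensions and inclusions, and $V_{1,1} = V$. They also have the required values outside $\la$: in the first column the only condition is $V_{k+1,1} = 0$, and in the other columns the conditions are those of a $\la'$-array. The two constructions are mutually inverse.
\end{proof}

\begin{proposition}
\label{prop-column}
Let $\iota : Y \to X$ be the embedding $W \mapsto W \oplus 0$. Then $\iota^*[\Xt_\la] = [\Yt_{\la'}]$ if $\la_k \geq 1$, and $\iota^*[\Xt_\la] = 0$ otherwise.
\end{proposition}

\begin{proof}
The linear map $\kk^{n-1} \to \kk^n$, $w \mapsto (1-t)(w,0) + t(0,w)$, is injective for every $t \in \A^1$: if vectors are read as polynomials in $x$, it is multiplication by $1-t+tx \neq 0$. These maps define a morphism $h : Y \times \A^1 \to X$ with $h_0(W) = \iota(W)$ and $h_1(W) = s(W)$. By (H) we get $\iota^*[\Xt_\la] = s^*([\Xt_\la]|_U)$. Now apply Lemma \ref{lem-open} and $p \circ s = \mathrm{id}_Y$.
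\end{proof}

\begin{corollary}
\label{coro-row}
Let $X = \Gr(k,n)$ with $2 \leq k < n$, and let $\jmath : \Gr(k-1,n-1) \to X$ be the embedding $W \mapsto \kk \oplus W$. Then $\jmath^*[\Xt_\la]$ is the Bott-Samelson class of $(\la_2, \dots, \la_k)$ if $\la_1 = n-k$, and is zero otherwise.
\end{corollary}

\begin{proof}
Equip each $\kk^m$ with the bilinear form $\sum_i x_i y_{m+1-i}$, so that $E_i^\perp = E_{n-i}$ in $\kk^n$. Replacing each entry of a $\la$-array by its orthogonal and transposing gives an array for the transposed partition. So the isomorphism $\Gr(k,n) \simeq \Gr(n-k,n)$, $V \mapsto V^\perp$, acts on Bott-Samelson classes by transposing partitions. Since $(\kk \oplus W)^\perp = W^\perp \oplus 0$, these isomorphisms turn $\jmath$ into $\iota$, and the claim is Proposition \ref{prop-column} for $\Gr(n-k,n)$.
\end{proof}

\subsection{Products with smooth Schubert varieties}

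Let $a \in [1,k]$, $b \in [1,n-k]$ and $Z = \Gr(a,a+b)$. Put $r = k-a$ and $c = n-k-b$. The map $v : Z \to X$, $W \mapsto \kk^r \oplus W \oplus 0$, is a closed embedding with image
$$X_{b^a} = \{ V \in X \mid E_r \subset V \subset E_{k+b} \}.$$

\begin{lemma}
\label{lem-push}
For $\mu \in \P(a,a+b)$ we have $v_*[\Zt_\mu] = [\Xt_\mu]$.
\end{lemma}

\begin{proof}
In a point of $\Xt_\mu$, the entries $V_{i,j}$ with $i \leq a+1$ and $j \leq b+1$ lie between $V_{a+1,1} = E_r$ and $V_{1,b+1} = E_{k+b}$, and all other entries are constant. Passing to $E_{k+b}/E_r = \kk^{a+b}$ thus identifies $\Xt_\mu$ with $\Zt_\mu$ over $X$.
\end{proof}

\begin{corollary}
\label{coro-product}
For every $\la \in \P(k,n)$, the following equality holds in $A^*(X)$:
$$[X_{b^a}] \cdot [\Xt_\la] =
\begin{cases}
[\Xt_{(\la^\vee)^{\vee_Z}}] & \text{if $\la \geq (b^a)^\vee$}, \\
0 & \text{otherwise}.
\end{cases}$$
\end{corollary}

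\begin{proof}
By (P), the product equals $v_*v^*[\Xt_\la]$. The map $v$ is the composite
$$\Gr(a,a+b) \longrightarrow \Gr(k,k+b) \longrightarrow \Gr(k,n)$$
of $r$ embeddings of type $\jmath$ followed by $c$ embeddings of type $\iota$. Apply Proposition \ref{prop-column} $c$ times and then Corollary \ref{coro-row} $r$ times. We find that $v^*[\Xt_\la] = 0$ unless $\la$ contains the first $c$ columns and the first $r$ rows of the $k \times (n-k)$ rectangle. The union of these columns and rows is $(b^a)^\vee$. If $\la$ contains it, we find $v^*[\Xt_\la] = [\Zt_\mu]$, where
$$\mu_i = \la_{r+i} - c = b - \la^\vee_{a+1-i} \quad \text{for $i \in [1,a]$}.$$
Thus $\mu = (\la^\vee)^{\vee_Z}$, and Lemma \ref{lem-push} completes the proof.
\end{proof}

\section{An example}

Let $X = \Gr(2,4)$ and $\la = (2,1)$, so that $X_\la$ is the singular Schubert divisor. A $\la$-array has the form
$$\begin{array}{ccccc}
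V_{1,1} & \subset & V_{1,2} & \subset & E_4 \\
\cup & & \cup & & \cup \\
V_{2,1} & \subset & E_2 & \subset & E_3 \\
\cup & & \cup & & \cup \\
0 & \subset & E_1 & \subset & E_2.
\end{array}$$
Modulo $E_1$, the last two columns form an array for the partition $(1,0)$ in $\Gr(2,3)$. If $V = V_{1,1}$ does not contain $E_1$, then $V_{1,2} = V \oplus E_1$, and the first column is forced: $V_{2,1} = V \cap E_2$. This is Lemma \ref{lem-open} in the present case.

Multiplication by the class of the plane $X_{1^2} = \{V \in X \mid V \subset E_3\}$ erases one column:
$$[\Xt_{(2,2)}] \mapsto [\Xt_{(1,1)}], \qquad [\Xt_{(2,1)}] \mapsto [\Xt_{(1,0)}], \qquad [\Xt_{(1,1)}] \mapsto [\Xt_{(0,0)}].$$
The three remaining Bott-Samelson classes have $\la_2 = 0$ and are sent to zero.

\end{document}
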